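\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand\Bl{\operatorname{Bl}}
\newcommand\CH{\operatorname{CH}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\cO{\mathcal{O}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
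\newcommand\fD{\mathfrak{D}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}

\title[Keel's formula and resolution of singularities]{Keel's formula, resolution of singularities, and cycle rings generated by divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Presentations of the Chow rings of wonderful compactifications rest on Keel's formula for a blowup, which requires every cycle class on the center to extend to the ambient variety. We show that, in characteristic zero and modulo homological or numerical equivalence, this requirement can always be met: every ideal can be principalized, and every birational map can be factored, using only such blowups. As a consequence, every projective variety is birationally dominated by a smooth one whose entire ring of algebraic cycle classes, with integer coefficients, is generated by divisors. We also show that the degrees of the relations cannot be bounded, and that the analogous statements for rational equivalence fail over the complex numbers.
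\end{abstract}

\maketitle

\section{Introduction}\label{section.introduction}

Many of the intersection rings that we know explicitly belong to iterated blowups. Examples include the moduli space $\overline{M}_{0,n}$ \cite{Keel}, the Fulton--MacPherson spaces \cite{FM}, and the De Concini--Procesi models \cite{DCP}, all of which are wonderful compactifications in the sense of Li \cite{Li}. These computations share one feature: at each step, the Chow ring of the ambient variety surjects onto that of the center. Keel's formula then says that the blowup adds a single generator, the exceptional divisor, subject to explicit relations.

Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite[Theorem~1.1]{GGG} recently gave a presentation of the Chow ring of every wonderful compactification satisfying this surjectivity hypothesis. The hypothesis is restrictive. It already fails for a quadric surface in $\PP^4$, and the centers produced by a resolution algorithm have no reason to satisfy it.

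In this article we prove that, for cycles modulo homological or numerical equivalence, blowups satisfying Keel's hypothesis suffice for both principalization and weak factorization. We first fix the terminology.

Let $k$ be a field of characteristic zero. For a smooth projective variety $X$ over $k$, let $A^\bullet(X)$ be the quotient of the Chow ring $\CH^\bullet(X)$ by a fixed adequate equivalence relation for which all these quotients are \emph{finitely generated abelian groups} (Definition~\ref{definition.cycle.theory}). There are two main examples: cycles modulo numerical equivalence, and, for $k=\CC$, the image of $\CH^\bullet(X)$ in $H^{2\bullet}(X,\ZZ)$, torsion included. We call $Z\subseteq X$ a \emph{Keel subvariety} if it is smooth and irreducible and the restriction $A^\bullet(X)\to A^\bullet(Z)$ is surjective. A \emph{Keel blowup} is the blowup along a Keel subvariety $Z\neq X$.

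\begin{theorem}\label{theorem.generation}
Let $X$ be a smooth projective variety over $k$. There is a finite sequence of Keel blowups $Y\to X$ such that the ring $A^\bullet(Y)$ is generated over $\ZZ$ by divisor classes. Moreover, $Y$ can be chosen to dominate any given projective variety birational to $X$.
\end{theorem}

We deduce this from the following form of Hironaka's principalization theorem \cite{Hir64}.

\begin{theorem}\label{theorem.principalization}
Let $X$ be a smooth projective variety over $k$ and let $\cI\subseteq\cO_X$ be a nonzero ideal sheaf. There is a sequence of Keel blowups $Y=X_r\to\cdots\to X_0=X$, with centers $C_i\subseteq X_{i-1}$ lying over $V(\cI)$, such that:
\begin{enumerate}[itemsep=4pt]
\item $\cI\cO_Y=\cO_Y(-\sum n_jD_j)$, where $n_j>0$ and $D_1,\dots,D_m$ are the components of a simple normal crossings divisor;
\item every nonempty intersection of the $D_j$ is a Keel subvariety of $Y$;
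\item the classes of cycles supported on $\bigcup D_j$ form the ideal of $A^\bullet(Y)$ generated by $[D_1],\dots,[D_m]$;
\item there is a presentation
\[
A^\bullet(Y)\cong\frac{A^\bullet(X)[e_1,\dots,e_r]}{\langle\, J_i\cdot e_i,\ P_i(-e_i)\mid 1\le i\le r\,\rangle},
\]
where $J_i$ is the kernel of $A^\bullet(X)[e_1,\dots,e_{i-1}]\to A^\bullet(C_i)$ and $P_i$ is a lift of a Chern polynomial of $C_i$ in $X_{i-1}$.
\end{enumerate}
\end{theorem}

The same method applies to birational maps.

\begin{theorem}\label{theorem.factorization}
Suppose that $k$ is algebraically closed. Every birational map between smooth projective varieties over $k$ is a composition of Keel blowups and inverses of Keel blowups. If the map is an isomorphism on an open set $U$, then all centers can be chosen disjoint from $U$.
\end{theorem}

Let us compare Theorem~\ref{theorem.generation} with earlier work. It is known that any \emph{given} class on $X$ becomes a polynomial in divisors on some blowup. With rational coefficients this is the birational splitting principle, which goes back at least to Hironaka \cite{Hir68}. Molcho, Pandharipande and Schmitt \cite{MPS} state it as the generation by divisors of the direct limit of the rational Chow rings of all blowups. With integer coefficients it is a theorem of Vishik \cite[Theorem~6.1]{Vishik}, which is the closest precedent for our work.

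These results hold modulo rational equivalence, but they only concern classes pulled back from $X$. Each blowup used to express an old class creates new classes, coming from cycles on its center. Expressing those requires further blowups, and the resulting tower need not end. Indeed, blowups are how Huh and Wang \cite{HW} construct varieties whose divisor subalgebra fails Poincar\'e duality. Theorem~\ref{theorem.generation} produces a single variety on which \emph{all} classes are polynomials in divisors. To our knowledge, this was not previously known.

One consequence concerns the question of Borel and Haefliger \cite{BH}, whether every algebraic cohomology class is an integral combination of classes of smooth subvarieties. Hartshorne, Rees and Thomas \cite{HRT} showed that the answer is negative, while Koll\'ar and Voisin \cite{KV} proved that it is positive below the middle dimension. By Corollary~\ref{corollary.smoothing}, every smooth projective variety has a blowup on which the answer is positive in all dimensions, and complete intersections suffice. The proof in \cite{KV} also uses blowups along a restricted class of centers, namely zero loci of sections of vector bundles.

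The difficulty in Theorem~\ref{theorem.principalization} is termination. A center $Z$ can be made Keel by first principalizing, inside $Z$, the ideal of a closed set that supports all of its classes of positive degree. However, these extra blowups change the singularities we are trying to resolve, so a resolution cannot be repaired after the fact. We therefore insert them into Hironaka's induction on dimension, which we use in the form of the general basic objects of Encinas and Villamayor \cite{EV} and the marked ideals of \cite{Wlo,BM}. The reduction steps of that induction are standard. The new ingredient is the notion of a \emph{good center}, which imposes Keel's hypothesis on all intersections with the boundary at once. In the final, monomial step of the induction the extra blowups may increase the order of the ideal. We show that they are needed only once there, because goodness is then inherited by all later centers (Proposition~\ref{proposition.monomial}).

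The finite generation hypothesis cannot be dropped: Theorems~\ref{theorem.generation} and \ref{theorem.principalization} are false for rational equivalence over $\CC$ (Example~\ref{example.chow}). Over a number field, Chow groups are conjectured to be finitely generated, and under that conjecture both theorems apply to the Chow ring itself. Our construction involves choices and is not functorial.

Section~\ref{section.background} collects the facts we need on cycles, normal crossings and marked ideals. Section~\ref{section.good} introduces good centers and establishes their two main properties. Section~\ref{section.proof} carries out the induction and proves the three theorems above. Section~\ref{section.applications} contains applications, a version of Theorem~\ref{theorem.generation} with rational coefficients in arbitrary characteristic, and a proof that the relations among the divisors cannot be taken to be quadratic, or of any bounded degree.

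\section{Background: cycles, blowups and marked ideals}\label{section.background}

\begin{notation}
We use the following conventions.
\begin{itemize}
\item The field $k$ has characteristic zero, except in Section~\ref{subsection.char.p}. Varieties are integral, subvarieties and points are closed, and intersections are scheme-theoretic.
\item We allow the blowup along a divisor. It is an isomorphism, and its exceptional divisor is the center.
\item The strict transform of $T$ is denoted by $T'$. It is empty if $T$ lies in the center.
\item $\PP(V)$ is the bundle of lines in the vector bundle $V$. It is empty if $V=0$.
\end{itemize}
\end{notation}

\subsection{Cycle rings and Keel subvarieties}

\begin{definition}\label{definition.cycle.theory}
A \emph{finitely generated cycle theory} assigns to each smooth projective variety $X$ a graded quotient $A^\bullet(X)$ of $\CH^\bullet(X)$ that is a finitely generated abelian group, in such a way that the action of every correspondence descends to the quotients.
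\end{definition}

We fix such a theory. Products, pullbacks and pushforwards are given by correspondences, so they are defined on $A^\bullet$. The isomorphisms in the projective bundle formula and the blowup formula \cite[Theorem~3.3, Proposition~6.7]{Fulton} are also given by correspondences, as are their inverses. Hence both formulas hold for $A^\bullet$. For the finite generation of cycles modulo numerical equivalence, see \cite[Example~19.1.4]{Fulton}.

A class in $A^\bullet(X)$ is \emph{supported on} a closed set $W$ if it is represented by a cycle on $W$. Finite generation enters our proofs through the following observation.

\begin{remark}\label{remark.support}
Every smooth projective variety $Z$ has a closed subset $W\neq Z$ that supports all classes of positive degree in $A^\bullet(Z)$. Indeed, take the union of the supports of finitely many generators.
\end{remark}

Let $C\subsetneq X$ be a Keel subvariety of codimension $c$. A \emph{Chern polynomial} of $C$ is a polynomial $P(t)=t^c+a_1t^{c-1}+\cdots+a_c$ with $a_i\in A^i(X)$, $a_i|_C=c_i(N_{C/X})$ and $a_c=[C]$.

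\begin{lemma}[{Keel's formula \cite[Appendix, Theorem~1]{Keel}}]\label{lemma.keel}
Let $C\subsetneq X$ be a Keel subvariety with Chern polynomial $P$, and let $J$ be the kernel of $A^\bullet(X)\to A^\bullet(C)$. Sending $e$ to the exceptional divisor gives an isomorphism
\[
A^\bullet(X)[e]/\langle J\cdot e,\ P(-e)\rangle\cong A^\bullet(\Bl_CX).
\]
\end{lemma}

\begin{proof}
Keel's argument applies to $A^\bullet$. The relations hold by the projection formula and the key formula \cite[Proposition~6.7(a)]{Fulton}. The ring on the left is a quotient of the group $A^\bullet(X)\oplus\bigoplus_{i=1}^{c-1}A^\bullet(C)\,e^i$, and by the blowup formula this group maps isomorphically onto the ring on the right.
\end{proof}

The next lemma is a variant of \cite[Lemma~4.1]{GGG}.

\begin{lemma}\label{lemma.stability}
Let $X'$ be the blowup of a smooth projective variety $X$ along a smooth subvariety $C$, with exceptional divisor $F=\PP(N_{C/X})$.
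\begin{enumerate}[label=(\roman*)]
\item Let $B\subseteq C$ be a Keel subvariety of $X$ and let $V\subseteq N_{C/X}|_B$ be a nonzero subbundle. Then $\PP(V)$ is a Keel subvariety of $X'$.
\item Let $T\not\subseteq C$ be a smooth subvariety such that $T\cap C$ is empty or a Keel subvariety of $X$. Then every class on $T'$ is the sum of a class pulled back from $T$ and a class restricted from $X'$. In particular, if $T$ is Keel, then so is $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ring $A^\bullet(\PP(V))$ is generated by $A^\bullet(B)$ and by $c_1(\cO(-1))$, which is the restriction of $[F]$.

(ii) We may assume that $B:=T\cap C$ is nonempty. Then $T'=\Bl_BT$, with exceptional divisor $j\colon T'\cap F=\PP(N_{B/T})\hookrightarrow T'$. By the blowup formula, every class on $T'$ is the sum of a pullback from $T$ and a class $j_*\beta$. By (i), $\beta$ is the restriction of some $\alpha\in A^\bullet(X')$, and then $j_*\beta=(\alpha\cdot[F])|_{T'}$.
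\end{proof}

\subsection{Normal crossings}

A \emph{pair} $(X,E)$ consists of a smooth variety $X$ and a finite set $E$ of smooth prime divisors with simple normal crossings, called the \emph{boundary}. For $K\subseteq E$ we write $E_K:=\bigcap_{D\in K}D$, with $E_\emptyset=X$.

A smooth locally closed subscheme $N$ is \emph{transverse} to $E$ if each $N\cap E_K$ is empty or smooth of pure codimension $|K|$ in $N$. A smooth subvariety $C$ is \emph{adapted} to $E$ if it is transverse to the set of members of $E$ that do not contain it. If $C\neq X$ is adapted, then the blowup $X'$ along $C$ is again a pair. Its boundary $E'$ consists of the exceptional divisor $F$ and the nonempty strict transforms of the members of $E$. For $K\subseteq E$ we write $E'_K:=\bigcap_{D\in K}D'$.

\begin{lemma}\label{lemma.local}
Let $C\neq X$ be adapted to $E$, and let $N\supseteq C$ be a smooth closed subscheme transverse to $E$. Then $N'$ is transverse to $E'$, and for every $K\subseteq E$ we have
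\[
N'\cap E'_K=(N\cap E_K)',\qquad
N'\cap E'_K\cap F=\PP\bigl(N_{C\cap E_K/N\cap E_K}\bigr)\subseteq F|_{C\cap E_K}.
\]
\end{lemma}

\begin{proof}
Fix $x\in C$. Local equations of $N$ and of the members of $E$ containing $C$ have independent differentials, so they extend to a minimal system of equations of $C$. Add the equations of the other members of $E$ through $x$, and complete to a regular system of parameters. In these coordinates $C$, $N$ and the members of $E$ are all coordinate subspaces.

Consider the chart of the blowup in which $F$ is defined by the coordinate $x_l$. There, the strict transform of $V(x_i\mid i\in S)$ is empty if $l\in S$, and is defined by the new coordinates indexed by $S$ otherwise. All the assertions follow.
\end{proof}

The lemma is local, so we will also apply it when $N$ is closed in an open subset of $X$.

\subsection{Marked ideals}

A \emph{marked ideal} on a smooth variety $U$ is a triple $(N,\cI,b)$, where $N\subseteq U$ is a smooth closed subscheme, possibly empty, $\cI\subseteq\cO_N$ is an ideal sheaf, and $b\geq1$ is an integer. Its \emph{singular locus} is the closed set
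\[
\Sing(N,\cI,b):=\{x\in N\mid \ord_x\cI\geq b\}.
\]
Its \emph{transform} under a blowup with smooth center in the singular locus is $(N',\cI',b)$, where $\cI':=\cI_F^{-b}\cdot\cI\cO_{N'}$ and $\cI_F$ is the ideal of the exceptional divisor. The new singular locus maps into the old one.

A \emph{test sequence} on a pair $(U,E)$ is a finite sequence of operations of three kinds: restriction to an open subset, product with $\mathbb{A}^1$, and blowup along an adapted subvariety. Under the first two, the boundary and any marked ideal are pulled back. The sequence is \emph{permissible} for a marked ideal if each center lies in the current singular locus.

Two marked ideals on $(U,E)$ are \emph{equivalent} if they have the same singular locus after every test sequence, including the empty one, that is permissible for both. They then have the same permissible sequences, and their transforms are again equivalent. For example, $(N,\cI,b)$ is equivalent to $(N,\cI^c,cb)$.

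We take two local facts from the theory of resolution.

\begin{lemma}\label{lemma.standard}
Let $(N,\cI,b)$ be a marked ideal on $U$.
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite[Lemma~3.61]{Kollar})} If $\cI$ has order exactly $b$ at every point of a smooth center $C$, then $\cI'$ has order at most $b$ at every point over $C$.
\item \textup{(Maximal contact \cite[Corollaries~4.1 and 4.2]{BM})} Suppose that $\ord_x\cI\leq b$ for all $x\in N$. Then each point of the singular locus has an open neighborhood $U_0$ on which there are a smooth hypersurface $H\subseteq N\cap U_0$ and a marked ideal $(H,\cL,c)$ equivalent to $(N,\cI,b)$ on the pair $(U_0,\emptyset)$.
\end{enumerate}
\end{lemma}

In (ii), $\cL$ is the coefficient ideal, which may vanish on components of $H$. Its formation commutes with smooth morphisms \cite[Remark~4.3]{BM}, and the proof of the equivalence is a local computation at each blowup, so it applies to test sequences as defined above. Part (ii) is the step of our induction that requires characteristic zero.

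The following argument is known as Hironaka's trick; see \cite{EV,BM}.

\begin{lemma}\label{lemma.trick}
Let $(N_1,\cI_1,b_1)$ and $(N_2,\cI_2,b_2)$ be equivalent marked ideals on $(U,E)$. Assume that each $N_i$ has pure dimension $d$ and is transverse to $E$, and that $\cI_i$ is nonzero on every component of $N_i$. Then $\ord_x\cI_1/b_1=\ord_x\cI_2/b_2$ at every point $x$ of the singular locus.
\end{lemma}

\begin{proof}
Let $(N,\cI,b)$ be either marked ideal and put $\mu:=\ord_x\cI/b$. Take the product with $\mathbb{A}^1$. Then blow up, $m$ times in succession, the point over $(x,0)$ on the strict transform of the line $\{x\}\times\mathbb{A}^1$. This is permissible, since the line and its strict transforms lie in the singular locus.

The last exceptional divisor meets the strict transform of $N\times\mathbb{A}^1$ in an adapted subvariety $G$ of dimension $d$. In suitable coordinates the transform of $f(y)\in\cI$ is $t^{-mb}f(t^my)$, so the transformed ideal has order $mb(\mu-1)$ along $G$.

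The singular locus meets the last exceptional divisor in a set of dimension $d$ exactly when this order is at least $b$, and that set is then $G$. In this case we blow it up. The new exceptional divisor cuts out a copy of $G$, along which the order has dropped by $b$. This operation can therefore be performed exactly $\lfloor m(\mu-1)\rfloor$ times. It is defined in terms of singular loci only, so this number is the same for both marked ideals. Letting $m$ tend to infinity gives the result.
\end{proof}

\section{Good centers}\label{section.good}

In this section we formulate the statement that we will prove by induction on dimension, Theorem~\ref{theorem.datum}. We then show that it allows one to make any center good (Section~\ref{subsection.preparation}), and we treat the monomial case of the inductive step (Section~\ref{subsection.monomial}).

\subsection{Good centers and resolution data}

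\begin{definition}
Let $(X,E)$ be a pair with $X$ projective. An adapted subvariety $C$ is \emph{good} if, for every $K\subseteq E$, the intersection $C\cap E_K$ is empty or a Keel subvariety of $X$.
\end{definition}

Taking $K=\emptyset$ shows that a good subvariety is Keel. The definition also requires every nonempty $C\cap E_K$ to be irreducible, and this will be essential.

\begin{remark}\label{remark.forget}
Members of $E$ that contain $C$, or are disjoint from it, have no effect on whether $C$ is adapted or good.
\end{remark}

\begin{definition}
A \emph{resolution datum} $\fD$ of dimension $d$ on a pair $(X,E)$ consists of a finite open cover $\{U_\alpha\}$ of $X$ and marked ideals $(N_\alpha,\cI_\alpha,b_\alpha)$ on the \emph{charts} $U_\alpha$ such that:
\begin{itemize}
\item each $N_\alpha$ is empty or of pure dimension $d$, and is transverse to $E$;
\item $\cI_\alpha$ is nonzero on every component of $N_\alpha$;
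\item the marked ideals are equivalent on the overlaps $U_\alpha\cap U_\beta$, with the boundary induced by $E$.
\end{itemize}
Their singular loci glue to a closed subset $\Sing\fD\subseteq X$.
\end{definition}

By Lemma~\ref{lemma.local}, the transform of $\fD$ under a blowup with adapted center in $\Sing\fD$ is again a resolution datum of dimension $d$. For $X$ projective, a \emph{good resolution} of $\fD$ is a finite sequence of blowups along good centers, each contained in the current singular locus, after which the singular locus is empty.

\begin{theorem}\label{theorem.datum}
Every resolution datum on a projective pair has a good resolution.
\end{theorem}

\subsection{Making a center good}\label{subsection.preparation}

\begin{proposition}\label{proposition.preparation}
Assume Theorem~\ref{theorem.datum} for data of dimension $d$. Let $(X,E)$ be a projective pair and let $Z\subseteq X$ be an adapted subvariety of dimension $d$, possibly equal to $X$. Let $\cI\subseteq\cO_Z$ be a nonzero ideal sheaf and put $W:=V(\cI)$.

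There is a sequence of blowups $X'\to X$ along good centers, each lying over $W$ and contained in the strict transform of $Z$, with the following properties. Here $F_1,\dots,F_m$ are the members of the final boundary that were created by these blowups.
\begin{enumerate}[label=(\roman*)]
\item $\cI\cO_{Z'}=\cO_{Z'}(-\sum n_jF_j)$ with all $n_j>0$.
\item The intersection of $Z'$ with any nonempty collection of the $F_j$ is empty or a Keel subvariety of $X'$.
\item Every class on $Z'$ supported on the preimage $W'$ of $W$ is the restriction of an element of the ideal $\langle[F_1],\dots,[F_m]\rangle\subseteq A^\bullet(X')$.
\item If $W$ supports all classes of positive degree on $Z$, then $W'$ supports all classes of positive degree on $Z'$.
\item If, in addition to the assumption in \textup{(iv)}, $W$ contains $Z\cap D$ for every $D\in E$ with $Z\not\subseteq D$, then $Z'$ is good.
\end{enumerate}
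\end{proposition}

\begin{proof}
Let $E^0$ be the set of members of $E$ that do not contain $Z$. The single marked ideal $(Z,\cI,1)$ is a resolution datum of dimension $d$ on $(X,E^0)$. Take a good resolution of it. The strict transforms of the members of $E\smallsetminus E^0$ contain those of $Z$, and hence contain all the centers. By Remark~\ref{remark.forget}, the centers are good for the full boundary.

(i) The final transform of $\cI$ is the unit ideal. Thus $\cI\cO_{Z'}$ is the product of the ideals of the total transforms of the exceptional divisors. In particular, $W'=\bigcup_j(Z'\cap F_j)$.

(ii) We check that this property is preserved by each blowup. Let $C$ be its center and $F$ its exceptional divisor, and let $K$ be a set of previously created divisors. Since $C$ is good, $C\cap E_K$ is empty or Keel. By Lemmas~\ref{lemma.local} and \ref{lemma.stability}(i), the intersection $Z'\cap E'_K\cap F$ is empty or Keel, even for $K=\emptyset$. If $K\neq\emptyset$, then $Z\cap E_K$ is empty or Keel by induction. The same then holds for its strict transform $Z'\cap E'_K$, by Lemma~\ref{lemma.stability}(ii).

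(iii) A class supported on $W'$ is a sum of pushforwards of classes $\beta_j$ on the divisors $Z'\cap F_j$. By (ii), each $\beta_j$ extends to a class $\alpha_j$ on $X'$. The sum is then the restriction of $\sum\alpha_j[F_j]$.

(iv) Let $\pi\colon Z'\to Z$ be the projection and let $\gamma$ be a cycle of positive codimension on $Z'$. By assumption, $\pi_*\gamma$ has the same class in $A^\bullet(Z)$ as a cycle $\delta$ on $W$. In $A^\bullet(Z')$ we thus have
\[
\gamma=(\gamma-\pi^*\pi_*\gamma)+\pi^*\delta .
\]
Both summands, viewed in $\CH^\bullet(Z')$, restrict to zero on $Z'\smallsetminus W'\cong Z\smallsetminus W$. By the localization sequence they are supported on $W'$.

(v) By (iii) and (iv), $Z'$ is Keel. In view of (ii) and Remark~\ref{remark.forget}, it remains to show that $Z'\cap D'=\emptyset$ for all $D\in E^0$. By transversality, $Z'\cap D'$ is empty or of pure codimension one in $Z'$, and its intersection with each $F_j$ is empty or of codimension two. On the other hand, it is contained in $W'=\bigcup_j(Z'\cap F_j)$. Hence it is empty.
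\end{proof}

By Remark~\ref{remark.support}, there is always a closed set $W\neq Z$ as in (v). We refer to the resulting sequence of blowups as \emph{preparing} $Z$. Its centers are good and properly contained in the strict transforms of $Z$, and at the end the strict transform of $Z$ is good.

\subsection{Monomial data}\label{subsection.monomial}

A resolution datum on $(X,E)$ is \emph{monomial} if there are integers $b\geq1$ and $a_D\geq0$, for $D\in E$, such that in every chart
\[
b_\alpha=b\qquad\text{and}\qquad\cI_\alpha=\prod_{D\in E}\cI_D^{a_D}\cdot\cO_{N_\alpha}.
\]
The transform of a monomial datum under a blowup with center $C$ is monomial. The exponents of the old divisors are unchanged, and $a_F=\sum_{D\supseteq C}a_D-b$.

Let $S$ be the singular locus of a monomial datum of dimension $d$. Then $S\cap U_\alpha$ is the union of the $N_\alpha\cap E_K$ with $\sum_{D\in K}a_D\geq b$. Let $Z$ be an irreducible component of $S$, and let $K(Z)$ be the set of members of $E$ containing $Z$. Transversality gives the following description:
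\begin{equation}\label{equation.component}
\text{$Z\cap U_\alpha$ is empty or a connected component of $N_\alpha\cap E_{K(Z)}$.}
\end{equation}
Moreover, $K(Z)$ is minimal among the sets $K$ with $\sum_{D\in K}a_D\geq b$. In particular, $Z$ is smooth and adapted, and $\dim Z<d$.

\begin{lemma}\label{lemma.inherit}
Let $S$ be the singular locus of a monomial datum on a projective pair. Blow up a good center $C\subseteq S$, and let $S^+$ be the new singular locus.
\begin{enumerate}[label=(\roman*)]
\item The strict transform of a good irreducible component of $S$ is empty or good.
\item Every irreducible component of $S^+$ contained in the exceptional divisor $F$ is good.
\end{enumerate}
All other irreducible components of $S^+$ are strict transforms of irreducible components of $S$.
\end{lemma}

\begin{proof}
The last assertion holds because $S^+\smallsetminus F\cong S\smallsetminus C$.

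(i) Let $Z$ be a good component and put $K:=K(Z)$. We may assume that $Z$ meets $C$. Since $C\cap U_\alpha\subseteq N_\alpha$, it follows from \eqref{equation.component} that $C\cap Z$ is an open and closed subscheme of $C\cap E_K$. The latter is irreducible, because $C$ is good. Hence $C\cap Z=C\cap E_K$.

For any $L\subseteq E$, the subscheme $Z\cap E_L$ is empty or Keel, and so is its intersection $C\cap E_{K\cup L}$ with $C$. By Lemma~\ref{lemma.local}, $Z'\cap E'_L$ is the strict transform of $Z\cap E_L$, and $Z'\cap E'_L\cap F$ is a projective subbundle of $F$ over $C\cap E_{K\cup L}$. Both are empty or Keel by Lemma~\ref{lemma.stability}.

(ii) Let $G\subseteq F$ be a component of $S^+$. The members of $E'$ containing $G$ are $F$ and the strict transforms of the members of some $K\subseteq E$. Put $B:=C\cap E_K$, which is irreducible. By \eqref{equation.component} and Lemma~\ref{lemma.local}, the part of $G$ over $U_\alpha$ is empty or a connected component of
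\[
N'_\alpha\cap E'_K\cap F=\PP\bigl(N_{B\cap U_\alpha/N_\alpha\cap E_K}\bigr).
\]
This projective bundle is connected, so the part of $G$ over $U_\alpha$ is empty or equal to it. Therefore $G$ dominates $B$. Being projective, $G$ maps onto $B$, so the equality holds over every chart that meets $B$.

Now let $L\subseteq E$. Over each chart, Lemma~\ref{lemma.local} identifies $G\cap E'_L$ with a projective subbundle of $F$ over $C\cap E_{K\cup L}$. Being a projective subbundle is a local condition on the base, and this base is empty or Keel. By Lemma~\ref{lemma.stability}(i), $G\cap E'_L$ is empty or Keel. Since $G\subseteq F$, this shows that $G$ is good.
\end{proof}

\begin{proposition}\label{proposition.monomial}
Assume Theorem~\ref{theorem.datum} in all dimensions less than $d$. Then every monomial datum of dimension $d$ on a projective pair has a good resolution.
\end{proposition}

\begin{proof}
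\textbf{Step 1: Making all components good.}
Let $Z_1,\dots,Z_l$ be the irreducible components of the singular locus $S$. They have dimension less than $d$. Prepare $Z_1$, then the strict transform of $Z_2$, and so on. The singular locus is closed, so it always contains the strict transforms of the $Z_i$, and hence it contains all the centers. By Lemma~\ref{lemma.inherit}, a component that has become good stays good, and every new component is good. Thus, after $l$ preparations, all components of the singular locus are good.

\textbf{Step 2: Blowing up components.}
From now on we only blow up irreducible components of the singular locus. By Lemma~\ref{lemma.inherit}, all these centers are good without further preparation. It remains to choose them so that the process ends.

For $x\in S$ put $\mu(x):=\sum_{D\ni x}a_D$. Let $M\subseteq S$ be the closed set where $\mu$ is largest. Choose a component $Z$ of $S$ that contains an irreducible component of $M$, put $K:=K(Z)$, and blow up $Z$. By the minimality of $K$,
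\[
a_F=\sum_{D\in K}a_D-b<\min_{D\in K}a_D .
\]
By \eqref{equation.component} and Lemma~\ref{lemma.local}, $N'_\alpha\cap E'_K$ has no points over $Z$. Hence a point $x'$ of the new singular locus over $x\in Z$ misses the strict transform of some member of $K$, and $\mu(x')<\mu(x)$.

Consequently, either the maximum of $\mu$ drops, or the new maximum locus is isomorphic to $M\smallsetminus Z$ and has fewer irreducible components than $M$. After finitely many steps the singular locus is empty.
\end{proof}

\section{Resolution by Keel blowups}\label{section.proof}

We first prove Theorem~\ref{theorem.datum}. The argument follows the usual reduction to the monomial case \cite{EV,Wlo,BM}, and we verify that each step can be carried out with good centers. The theorems in the introduction then follow from Proposition~\ref{proposition.preparation}.

\subsection{Proof of Theorem~\ref{theorem.datum}}

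We use strong induction on the dimension $d$ of the datum. For $d=0$ all the ideals are unit ideals, and there is nothing to prove. Let $d\geq1$ and let $\fD$ be a datum of dimension $d$ on a projective pair $(X,E)$. We keep the same symbols for the successive transforms.

We call $\fD$ \emph{simple} if $\ord_x\cI_\alpha\leq b_\alpha$ for all $\alpha$ and all $x\in N_\alpha$. Steps 1 and 2 treat simple data, and Step 3 treats the general case.

\smallskip
\textbf{Step 1: Passing to hypersurfaces.}
Assume that $\fD$ is simple. By Lemma~\ref{lemma.standard}(ii), after refining the cover, each chart carries a marked ideal $(H_\alpha,\cL_\alpha,c_\alpha)$ that is equivalent to the given one on $(U_\alpha,\emptyset)$. Here $H_\alpha$ is smooth of dimension $d-1$, or is empty if the chart misses $\Sing\fD$.

We choose these marked ideals once, and transform them under all subsequent blowups. Call the strict transforms of the members of $E$ \emph{old}, and let $E^+$ be the rest of the boundary at any later stage. By Lemma~\ref{lemma.local}, $H_\alpha$ is always transverse to $E^+$.

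At a given stage, let $s$ be the largest number of old divisors through a point of $\Sing\fD$. Let $T\subseteq\Sing\fD$ be the closed set where $s$ is attained. The number $s$ does not increase under permissible blowups. Hence it suffices to remove, by blowups along good centers, all points of $\Sing\fD$ that lie on $s$ old divisors.

An irreducible subset of $T$ is contained in exactly $s$ old divisors and is disjoint from the others. By Remark~\ref{remark.forget}, we obtain the following:
\begin{equation}\label{equation.old}
\parbox{0.8\textwidth}{a center in $T$ is adapted, or good, for the full boundary if and only if it is so for $E^+$.}
\end{equation}

For a set $\Sigma$ of $s$ old divisors, let $U_{\alpha,\Sigma}$ be the complement in $U_\alpha$ of the old divisors not in $\Sigma$. On this open set consider the marked ideal
\begin{equation}\label{equation.lower}
\Bigl(H_\alpha,\ \cL_\alpha+\sum_{D\in\Sigma}\cI_D^{c_\alpha}\cdot\cO_{H_\alpha},\ c_\alpha\Bigr).
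\end{equation}
Its singular locus is $\Sing\fD\cap\bigcap_{D\in\Sigma}D\cap U_{\alpha,\Sigma}=T\cap U_{\alpha,\Sigma}$.

This description persists along every test sequence for the boundary $E^+$ that is permissible for \eqref{equation.lower}. Indeed, each center lies in every member of $\Sigma$, so it is adapted to the full boundary and permissible for $\fD$. For the same reason, the transform of \eqref{equation.lower} is given by the same formula, with each $D$ replaced by its strict transform. Therefore the marked ideals \eqref{equation.lower} are equivalent on overlaps, with respect to $E^+$.

\smallskip
\textbf{Step 2: Resolving a simple datum.}
The ideal in \eqref{equation.lower} may vanish on some components of $H_\alpha$. Let $T_1$ be the union of the irreducible components of $T$ of dimension $d-1$. In each chart, $T_1$ is the union of the connected components of $H_\alpha$ on which that ideal vanishes. Thus $T_1$ is smooth, transverse to $E^+$, and open and closed in $T$.

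Let $Z$ be a component of $T_1$. By the induction hypothesis, we can prepare $Z$ with respect to $E^+$. We then blow up its strict transform. All these centers lie in $T$, so they are good by \eqref{equation.old}. In each chart, $H_\alpha$ coincides with $Z$ near $Z$, so the final transform of $H_\alpha$ has no points over $Z$. Since $\Sing\fD\cap U_\alpha\subseteq H_\alpha$, neither does $\Sing\fD$. Repeating this for every component, we may assume that $T_1=\emptyset$.

Now the marked ideals \eqref{equation.lower}, together with the empty marked ideal on $X\smallsetminus T$, form a resolution datum of dimension $d-1$ on $(X,E^+)$ with singular locus $T$. It has a good resolution by the induction hypothesis. By \eqref{equation.old}, its centers are good for the full boundary. Afterwards no point of $\Sing\fD$ lies on $s$ old divisors. Descending induction on $s$ proves the theorem for simple data of dimension $d$.

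\smallskip
\textbf{Step 3: Reduction to a monomial datum.}
Let $\fD$ be arbitrary. After replacing the ideals by powers, we may assume that all $b_\alpha$ equal the same integer $b$. Along every permissible test sequence we keep track of a factorization
\[
\cI_\alpha=\cJ_\alpha\cdot\prod_{D}\cI_D^{a_D},
\]
where $D$ runs over the boundary. Initially $\cJ_\alpha=\cI_\alpha$ and all $a_D=0$. Under a blowup with center $C$ we keep the exponents of the strict transforms and put
\[
\cJ'_\alpha:=\cI_F^{-\ord_C\cJ_\alpha}\cdot\cJ_\alpha\cO_{N'_\alpha},\qquad a_F:=\ord_C\cI_\alpha-b,
\]
where $\ord_C$ is the order at a general point of $C$.

By Lemma~\ref{lemma.trick}, the order of $\cI_\alpha$ at a point of the singular locus does not depend on $\alpha$. Hence neither do the exponents $a_D$, nor the function
\[
\nu(x):=\ord_x\cJ_\alpha=\ord_x\cI_\alpha-\sum_{D\ni x}a_D,\qquad x\in\Sing\fD .
\]
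The same holds after any permissible test sequence over an overlap of two charts.

Let $w$ be the maximum of $\nu$ at a given stage, and suppose that $w>0$. Consider the marked ideals
\begin{equation}\label{equation.companion}
\bigl(N_\alpha,\ \cJ_\alpha^{\,b}+\cI_\alpha^{\,w},\ bw\bigr).
\end{equation}
Their singular locus is $\{x\in\Sing\fD\mid\nu(x)=w\}$, and their order there is exactly $bw$. At every point of a center in this locus, $\cJ_\alpha$ has order $w$. Hence the transform of \eqref{equation.companion} is given by the same formula in $\cJ'_\alpha$ and $\cI'_\alpha$. Moreover, $\nu\leq w$ on the new singular locus of $\fD$, by Lemma~\ref{lemma.standard}(i).

The description of the singular locus of \eqref{equation.companion} therefore persists along its permissible test sequences, and it does not depend on $\alpha$. Thus the marked ideals \eqref{equation.companion} form a simple datum of dimension $d$. By Step 2 this datum has a good resolution. That resolution is permissible for $\fD$ and lowers $w$.

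After finitely many repetitions, $\nu$ vanishes on $\Sing\fD$. Remove the closed set $V(\cJ_\alpha)$ from each chart, and add the chart $X\smallsetminus\Sing\fD$ with the empty marked ideal. This changes nothing near the singular locus, and it makes the datum monomial. Proposition~\ref{proposition.monomial} completes the induction. \qed

\medskip
In particular, Proposition~\ref{proposition.preparation} now holds in every dimension.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{theorem.principalization}]
Apply Proposition~\ref{proposition.preparation} with $Z=X$ and $E=\emptyset$. The centers are good, and hence Keel. Parts (i)--(iii) of that proposition give (1)--(3). Repeated application of Lemma~\ref{lemma.keel} gives (4), where $e_i$ is the pullback to $Y$ of the $i$-th exceptional divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.generation}]
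By Remark~\ref{remark.support}, there is a nonzero ideal $\cI_1$ such that $V(\cI_1)$ supports all classes of positive degree on $X$. The graph of the birational map from $X$ to the given projective variety is the blowup of $X$ along a nonzero ideal $\cI_2$.

Apply Proposition~\ref{proposition.preparation} with $Z=X$, $E=\emptyset$ and $\cI=\cI_1\cI_2$, and let $Y$ be the result. Since $\cI\cO_Y$ is invertible, so is $\cI_2\cO_Y$, and $Y$ dominates the graph. By parts (iii) and (iv), every class of positive degree on $Y$ lies in the ideal generated by $[F_1],\dots,[F_m]$. Induction on the degree shows that these divisor classes generate $A^\bullet(Y)$ as a ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.factorization}]
By weak factorization \cite[Theorem~0.1.1]{AKMW}, the map is a composition of blowups and blowdowns of smooth projective varieties along smooth irreducible centers disjoint from $U$. It thus suffices to factor one such blowup $\Bl_CX\to X$, using only centers over $C$.

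Prepare $C$ in the pair $(X,\emptyset)$. This gives Keel blowups $X_{i+1}=\Bl_{B_i}X_i$ for $0\leq i<r$. Here $X_0=X$, each $B_i$ is properly contained in the strict transform $C_i$ of $C$, and $C_r$ is Keel. Put $Y_i:=\Bl_{C_i}X_i$, and let $P_i\subseteq Y_i$ be the preimage of $B_i$. By Lemma~\ref{lemma.stability}(i), $P_i$ is a Keel subvariety of $Y_i$.

The varieties $Y_{i+1}$ and $\Bl_{P_i}Y_i$ are the two iterated blowup constructions of the wonderful compactification of the building set $\{B_i,C_i\}$. Hence they are isomorphic over $X_i$ by \cite[Theorem~1.3]{Li}. Therefore every arrow in
\[
X=X_0\leftarrow\cdots\leftarrow X_r\leftarrow Y_r\rightarrow\cdots\rightarrow Y_0=\Bl_CX
\]
is a Keel blowup.
\end{proof}

\section{Applications and sharpness of Theorem~\ref{theorem.generation}}\label{section.applications}

\subsection{Applications}

We begin with a small instance of the construction.

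\begin{example}
Let $Q\subseteq\PP^4_\CC$ be a smooth quadric surface and let $h$ be the hyperplane class. The group $A^2(\Bl_Q\PP^4)$ has rank three. If $f$ is the exceptional divisor, then $(h-f)(2h-f)=0$, so products of divisors span a subgroup of rank at most two.

Now first blow up a line $\ell\subseteq Q$, with exceptional divisor $e$. The classes $e$ and $h-e$ restrict to the two rulings of $Q'\cong Q$, so $Q'$ is Keel. For $Y=\Bl_{Q'}\Bl_\ell\PP^4$, with $f$ the last exceptional divisor, Lemma~\ref{lemma.keel} gives
\[
A^\bullet(Y)=\frac{\ZZ[h,e,f]}{\bigl\langle\, h^5,\ h^2e,\ (h-e)^3,\ e^2f,\ (h-e)^2f,\ (h-e-f)(2h-e-f)\,\bigr\rangle}.
\]
\end{example}

The surjectivity hypothesis of \cite[Theorem~1.1]{GGG}, with $A^\bullet$ in place of the Chow ring, can be realized on a compactification of any smooth quasi-projective variety.

\begin{corollary}
Every smooth quasi-projective variety $U$ has a smooth projective compactification $Y$ with the following properties. The boundary is a simple normal crossings divisor, its components form a building set, and $A^\bullet(Y)\to A^\bullet(Z)$ is surjective for every member $Z$ of the induced arrangement. If $\CH^\bullet(U)$ is generated by divisor classes, then so is $A^\bullet(Y)$.
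\end{corollary}

\begin{proof}
Choose a smooth projective compactification $X$ and apply Theorem~\ref{theorem.principalization} to the ideal of $X\smallsetminus U$. The $D_j$ meet transversally and their nonempty intersections are irreducible, so they form a building set. Under the last assumption, the localization sequence writes each class on $Y$ as a polynomial in divisors plus a class supported on the boundary. We conclude by Theorem~\ref{theorem.principalization}(3) and induction on the degree.
\end{proof}

\begin{corollary}\label{corollary.smoothing}
Every projective variety is birationally dominated by a smooth projective variety $Y$ such that:
\begin{enumerate}[label=(\roman*)]
\item for every $p$, the group $A^p(Y)$ is generated by classes of smooth complete intersections of $p$ very ample divisors;
\item $Y$ is a Keel subvariety of a product of projective spaces.
\end{enumerate}
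\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem.generation} to a resolution. The group $A^1(Y)$ is generated by the classes of finitely many very ample line bundles. Bertini's theorem gives (i), and the product of the corresponding embeddings gives (ii).
\end{proof}

The Hodge conjecture can also be restated without mentioning algebraic cycles.

\begin{corollary}
The Hodge conjecture holds for all smooth projective complex varieties of dimension $n$ if and only if each of them is birationally dominated by a smooth projective variety whose ring of rational Hodge classes is generated in cohomological degree two.
\end{corollary}

\begin{proof}
One implication follows from Theorem~\ref{theorem.generation}. For the other, let $g\colon Y\to X$ be such a birational morphism and let $\alpha$ be a Hodge class on $X$. Then $g^*\alpha$ is algebraic by the Lefschetz $(1,1)$ theorem, and so is $\alpha=g_*g^*\alpha$.
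\end{proof}

\subsection{Rational coefficients in arbitrary characteristic}\label{subsection.char.p}

With rational coefficients, Chern classes generate the Chow ring, and Bertini's theorem can replace resolution of singularities. This is not possible over $\ZZ$. For example, on a very general hypersurface of degree $64$ in $\PP^4$, the class of a point is not a polynomial in Chern classes \cite[Section~3.2]{KV}.

In this subsection $k$ is algebraically closed of any characteristic, and $A^\bullet$ denotes cycles modulo numerical equivalence with rational coefficients. Lemmas~\ref{lemma.keel} and \ref{lemma.stability} hold in this setting with the same proofs.

\begin{proposition}
For every smooth projective variety $X$ over $k$ there is a sequence of Keel blowups $Y\to X$ such that the $\QQ$-algebra $A^\bullet(Y)$ is generated by divisor classes.
\end{proposition}

\begin{proof}
We prove the following by induction on the dimension of a smooth subvariety $Z\subseteq X$. There is a sequence of Keel blowups $X'\to X$, with centers properly contained in the strict transforms of $Z$, after which every class on $Z'$ pulled back from $Z$ is a polynomial in restrictions of divisor classes of $X'$. Repeated application of Lemma~\ref{lemma.stability}(ii) then shows that $Z'$ is Keel. For $Z=X$, the proposition follows from Lemma~\ref{lemma.keel}.

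The algebra $A^\bullet(Z)$ is generated by the Chern classes of finitely many vector bundles. It therefore suffices to treat the Chern classes of one bundle $V$, which we do by induction on its rank $r\geq1$. We may twist $V$ by a line bundle from the ambient variety. After a sufficiently ample twist, global sections of $V$ generate its $1$-jets at every point. A general section $\sigma$ then has a zero scheme $B$ that is empty or smooth of codimension $r$.

Blow up a smooth center contained in $B$, with exceptional divisor $F$. Locally the components of $\sigma$ are part of a regular system of parameters on $Z$. Hence $\sigma$ induces a section of $V(-F)$ on $Z'$ whose zero scheme is the strict transform $B'$.

Since $\dim B<\dim Z$, we can make each component of $B$ Keel by blowups inside it, and then blow it up. After this has been done for all components, a twist of $V$ by a line bundle from the ambient variety has a nowhere vanishing section. The quotient by that section has the same Chern classes and rank $r-1$.
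\end{proof}

\subsection{Sharpness}

We return to $k=\CC$. First, the main theorems do not extend to rational equivalence.

\begin{example}\label{example.chow}
Let $Y$ be a smooth projective surface birational to a K3 surface. Its Picard group is finitely generated, whereas $\CH^2(Y)$ is not, by Mumford's theorem \cite{Mumford}. Hence $\CH^\bullet(Y)$ is not generated by divisors.

Similarly, in any principalization of the ideal of a smooth plane cubic, one of the divisors $D_j$ is an elliptic curve. Its Picard group is not a quotient of that of a rational surface, so Theorem~\ref{theorem.principalization}(2) fails for Chow rings.
\end{example}

The ring $A^\bullet(\overline{M}_{0,n})$ is generated by $A^1$ subject to quadratic relations \cite{Keel}. One may ask whether $Y$ in Theorem~\ref{theorem.generation} can be chosen with this property too. Abel--Jacobi invariants prevent this.

\begin{proposition}
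For every $p\geq2$ there is a smooth projective complex variety $X$ of dimension $2p-1$ with the following property. For every birational morphism $Y\to X$ with $Y$ smooth and projective, the kernel of
\[
\Sym^\bullet\bigl(\operatorname{NS}(Y)_\QQ\bigr)\longrightarrow H^{2\bullet}(Y,\QQ)
\]
is not generated in degrees less than $p$.
\end{proposition}

\begin{proof}
Let $Q$ be a smooth quadric of dimension $2p$, and let $V\subseteq Q$ be a very general hypersurface section of large degree. Let $\delta\in\CH^p(V)$ be the restriction of the difference of two $p$-planes in $Q$ from different rulings. We use two results of Griffiths \cite{Griffiths}; see also \cite[Sections~3.2 and 8.2]{Voisin}.
\begin{enumerate}[label=(\alph*)]
\item The cycle $\delta$ is homologically trivial, and its Abel--Jacobi invariant has infinite order.
\item No nonzero Hodge substructure of $H^{2p-1}(V,\QQ)$ has vanishing $(2p-1,0)$ part. This follows from the irreducibility of the monodromy representation, since $H^{2p-1,0}(V)\neq0$.
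\end{enumerate}
In $\CH^p(V)_\QQ$, the class $\delta$ is a polynomial in the Chern classes of finitely many vector bundles. Choose a birational morphism $X\to V$, with $X$ smooth and projective, on which these bundles have complete flags of subbundles. The pullback of $\delta$ to $X$ is then a polynomial in divisor classes.

Let $Y\to X$ be as in the statement, and let $g\colon Y\to V$ be the composition. Since $H^1(Y,\cO_Y)=0$, we have $\Pic(Y)_\QQ=\operatorname{NS}(Y)_\QQ$. Thus there is an element $R\in\Sym^p(\operatorname{NS}(Y)_\QQ)$ whose image in $\CH^p(Y)_\QQ$ is $g^*\delta$. By (a), $R$ lies in the kernel.

Suppose that the kernel is generated in degrees less than $p$. Then $R=\sum\ell_jq_j$, where the $\ell_j$ are divisor classes and the $q_j$ are elements of the kernel of degree $p-1$. In $\CH^p(V)_\QQ$ we obtain
\[
\delta=\sum_j g_*(\ell_j\cdot q_j),
\]
with each $q_j$ homologically trivial. The correspondence $g_*(\ell_j\cdot-)$ induces a morphism of Hodge structures $H^{2p-3}(Y,\QQ)(-1)\to H^{2p-1}(V,\QQ)$. Its image has no $(2p-1,0)$ part, so it is zero by (b). The induced map of intermediate Jacobians is then zero as well. Since Abel--Jacobi maps commute with correspondences, the invariant of $\delta$ is torsion. This contradicts (a).
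\end{proof}

\end{document}
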